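\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assC}{Assumption (C$'$)}
\newtheorem*{assD}{Assumption (D$'$)}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\Dis{{\mathfrak D}}
\newcommand\dd{{\rm d}}
\newcommand\e{{\rm e}}
\newcommand\ii{{\rm i}}
\newcommand\dt{\frac{\dd}{\dd t}}
\newcommand\dx{\frac{\dd}{\dd x}}
\newcommand\wt{\widetilde}
\newcommand\sess{\sigma_{\rm ess}}
\newcommand\sreg{\sigma_{\rm ess}^{\rm\,r}}
\newcommand\ssing{\sigma_{\rm ess}^{\rm\,s}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\ran{ran}

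\begin{document}

\title[Essential spectrum of matrix differential operators]
{An elementary analysis of the essential spectrum of singular matrix differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ibrogimov, Siegl and Tretter found an explicit formula for the essential spectrum of symmetric operators
\begin{equation}\label{mo}
\begin{pmatrix}
-\dt p\dt+q & -\dt b^*+c^*\\[1mm]
b\dt+c & D
\end{pmatrix}
\quad\text{in } L^2((\alpha,\beta))\oplus\bigl(L^2((\alpha,\beta))\bigr)^n
\end{equation}
with a singular endpoint $\beta\le\infty$. We give a short, self-contained proof of this formula. It compares the quadratic forms of the Schur complement at two nearby values of the spectral parameter, on compactly supported functions only. No closed realization of the Schur complement and no spectral theory of scalar differential operators are used. The proof also shows that three of the original hypotheses can be omitted, among them the domination condition on which the original proof rests. The same comparison gives the companion criteria for the absence of the singular part of the essential spectrum.
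\end{abstract}

\maketitle

\section{Introduction}

Operators of the form \eqref{mo} describe oscillations of plasmas and of stars. Their essential spectrum has two sources. The \emph{regular part} $\sreg(\cA)$ is already present on compact intervals and was determined in \cite{ALMS}. The \emph{singular part} $\ssing(\cA)$ is created by the endpoint $\beta$. It was first studied for particular classes of operators, see e.g.\ \cite{Kako}, \cite{FMM}, \cite{KLN}. For scalar $D$ it was investigated by means of Hamiltonian systems in \cite{QC} and described explicitly in \cite{ILLT}.

For matrix-valued $D$, and under much weaker hypotheses, the description is due to Ibrogimov, Siegl and Tretter \cite{IST}. It is stated in terms of the Schur complement
\[
S(\la)=-\dt\pi\dt+\ii\Bigl(r\dt+\dt r\Bigr)+\varkappa,
\]
whose coefficients depend on $t$ and $\la$. Let $\Lambda_\beta(D)$ be the set of finite accumulation points of the eigenvalues of $D(t)$ as $t\nearrow\beta$. The main theorem \cite[Theorem~4.4]{IST} says that, for real $\la\notin\sreg(\cA)\cup\Lambda_\beta(D)$,
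\begin{equation}\label{main}
\la\in\ssing(\cA)\iff
\Bigl(\lim_{t\nearrow\beta}\frac{\rho\,r}{\pi}\Bigr)^2
-\lim_{t\nearrow\beta}\frac{\rho^2\varkappa}{\pi}\ \ge\ \frac{\theta^2}{4},
\end{equation}
where, here and below,
\begin{equation}\label{rho}
\rho(t):=\beta-t,\ \ \theta:=1\quad\text{if }\beta<\infty,
\qquad\quad
\rho(t):=1,\ \ \theta:=0\quad\text{if }\beta=\infty.
\end{equation}

The purpose of this paper is a simpler proof of this theorem, see Theorem~\ref{thm:main}. It has three steps.

1. Every point of the \emph{regular part} has a singular sequence built from step functions (Proposition~\ref{prop:reg}).

2. Put $Q_\la[u]:=(S(\la)u,u)$. If the \emph{comparison} $|Q_\mu[u]|\le C|Q_\la[u]|$ holds for one $\mu\ne\la$ close to $\la$ and all test functions $u$ supported near $\beta$, then $\la\notin\sess(\cA)$ (Lemma~\ref{lem:key}).

3. After a change of variables, $S(\la)$ is close to a multiple of $-\dd^2/\dd x^2-\Dis_\beta(\la)$, where $\Dis_\beta(\la)$ is the left side minus the right side of the inequality in \eqref{main}. If $\Dis_\beta(\la)\ge0$, truncated plane waves give a singular sequence. If $\Dis_\beta(\la)<0$, then $|Q_\la|$ dominates the squared $H^1$-norm and step~2 applies.

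The proof in \cite{IST} goes through the equivalence $\la\in\sess(\cA)\Leftrightarrow0\in\sess(S(\la))$. That is obtained from a Friedrichs extension of $S(\la)$, a finite rank perturbation, and a factorization of the inverse involving operator square roots. To bound the factors, \cite[Assumption~(B)]{IST} requires that $S(\la)$ dominate $(D-\la)^{-1}(b\dt+c)$, in a pointwise sense involving a weight. The proof also uses the theorem of \cite{ALMS}, several arguments from \cite{ILLT}, and the theorem \cite[Corollary~IX.9.4]{EE} on asymptotically constant coefficients. Later work on the equivalence uses pseudo-differential parametrices for smooth coefficients \cite{Ibr}, or a distributional setting in which dominance of the Schur complement is a hypothesis \cite{Ger}; these two papers also cover non-symmetric operators, which we do not.

None of these tools is needed here. From operator theory we use only the textbook facts recalled after Proposition~\ref{prop:system}. Assumption~(B) disappears from the main theorem, because the difference quotient of $Q_\la$ in $\la$ already controls the term that had to be dominated. The $C^2$-smoothness of $p$, $b$, $D$ and the hypothesis on $\partial r/\partial t$ disappear as well. Step~2 also yields the companion result \cite[Theorem~4.1]{IST} on the absence of the singular part, see Theorem~\ref{thm:abs}. We do not repeat the consequences and applications of the two theorems in \cite[Sections~5--8]{IST}.

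Several ingredients are known. Comparing Schur forms at two spectral parameters is a device from the theory of eigenvalues in spectral gaps, see Dolbeault, Esteban and S\'er\'e \cite[Lemma~2.1]{DES} and also \cite{KLT}. That positivity of such a form produces a gap underlies \cite{EL} and \cite{SST}. In those papers the parameter lies on one side of the spectrum of the lower diagonal entry. Our contribution is to use the device locally at $\beta$, in any gap of $D$, as a replacement for the spectral equivalence. The reduction to a first order system occurs in \cite{QC}, and cutting the interval is Glazman's idea \cite{Gla}. The lifting of singular sequences from $S(\la)$ to $\cA$, the substitutions in Section~\ref{sec:sing}, and the observation that the limit of $\rho\pi'/\pi$ is forced are taken from \cite{ILLT}, \cite{IST}. The two scalar estimates in the proof of Theorem~\ref{thm:abs} are the classical ones behind the discreteness criteria of Rollins \cite{Rol} and Molchanov, see \cite[Section~VIII.4]{EE}.

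Section~\ref{sec:op} fixes the setting. Section~\ref{sec:ess} contains steps 1 and 2, and Section~\ref{sec:sing} contains the two theorems.

\section{The matrix differential operator and its Schur complement}\label{sec:op}

Let $-\infty<\alpha<\beta\le\infty$. The following hypothesis is the same as in \cite{IST} and is in force throughout.

\begin{assA}
On $[\alpha,\beta)$, the function $q$ is real and continuous, while $p$, $b$, $c$, $D$ are of class $C^1$, with $p(t)>0$, $b(t),c(t)\in\CC^n$ and $D(t)=D(t)^*\in\CC^{n\times n}$.
\end{assA}

Let $\cH$ be the Hilbert space in \eqref{mo}. For an open interval $J\subset(\alpha,\beta)$ put $\cD_J:=C_0^2(J)\oplus(C_0^1(J))^n\subset\cH$, where the subscript $0$ means compact support. Let $\cA_0$ be the symmetric operator given by \eqref{mo} on $\cD_{(\alpha,\beta)}$. Let $\cA$ be any closed symmetric extension of $\cA_0$, and let $\sess(\cA)$ be the set of $\la\in\CC$ for which $\cA-\la$ is not Fredholm. With $\Delta:=D-p^{-1}bb^*$ we set, following \cite{IST},
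\begin{gather*}
\sreg(\cA):=\overline{\bigcup_{t\in[\alpha,\beta)}\sigma(\Delta(t))},
\qquad
\ssing(\cA):=\sess(\cA)\setminus\sreg(\cA),\\
\Lambda_\beta(D):=\Bigl\{\la\in\RR:\ \liminf_{t\nearrow\beta}\,\dist\bigl(\la,\sigma(D(t))\bigr)=0\Bigr\}.
\end{gather*}
The sets $\sreg(\cA)$ and $\Lambda_\beta(D)$ are closed, so
\[
\Omega:=\RR\setminus\bigl(\sreg(\cA)\cup\Lambda_\beta(D)\bigr)
\]
is open. We write $\lesssim$ for inequalities up to a constant independent of the functions being estimated.

\begin{proposition}\label{prop:system}
Let $\la\in\CC$ and $y=\binom uv$, $F=\binom fg\in\cH$. Then
\begin{equation}\label{weak}
\bigl(y,(\cA_0-\overline\la)\psi\bigr)=(F,\psi)\quad\text{for all }\psi\in\cD_J
\end{equation}
if and only if, on $J$, the function $u$ is locally absolutely continuous and there is a locally absolutely continuous $z$ with
\begin{equation}\label{system}
u'=\frac{z-b^*v}{p},\qquad
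z'=(q-\la)u+c^*v-f,\qquad
(\Delta-\la)v=g-cu-\frac{bz}{p}.
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{weak} in the first component shows that the distribution $z:=(pu)'-p'u+b^*v$ satisfies the second equation. Hence $z$ is locally absolutely continuous. Then so are $pu$ and $u$, and the first equation holds. Testing in the second component gives $bu'+cu+(D-\la)v=g$, which becomes the third equation on inserting the first. The converse is integration by parts.
\end{proof}

If $\la\notin\sreg(\cA)$, the third equation can be solved for $v$. Then $Y:=\binom uz$ satisfies
\begin{equation}\label{ode}
Y'=M_1Y+N_1F,\qquad y=M_2Y+N_2F,
\end{equation}
with matrix functions $M_j$, $N_j$ that are continuous on $[\alpha,\beta)$. For $F=0$, the solutions of \eqref{weak}, restricted to $J$, therefore form a space of dimension at most $2$.

In particular, $\cA_0$ has finite deficiency indices. We use the following standard consequences, see \cite[Chapters~I, III, IX]{EE}. The adjoint $\cA_0^*$ is a finite-dimensional extension of $\cA$, and $\sess(\cA)=\sess(\cA_0^*)$ is a closed subset of $\RR$. A Fredholm operator is bounded below on the orthogonal complement of its finite-dimensional kernel. Hence $\la\in\sess(\cA)$ whenever there is a \emph{singular sequence}, by which we mean $y_k\in\cD(\cA_0^*)$ with
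\begin{equation}\label{weyl}
\|y_k\|\ge1,\qquad y_k/\|y_k\|\rightharpoonup0,\qquad(\cA_0^*-\la)y_k\to0.
\end{equation}

We turn to the Schur complement. For each $\la\in\Omega$ fix $\delta=\delta_\la>0$ and $t_\la\in(\alpha,\beta)$ such that
\begin{equation}\label{gap}
[\la-\delta,\la+\delta]\subset\Omega,\qquad
\dist\bigl(\la,\sigma(D(t))\bigr)\ge2\delta\quad\text{for }t\in[t_\la,\beta).
\end{equation}
For $\mu\in[\la-\delta,\la+\delta]$, the function $R_\mu:=(D-\mu)^{-1}$ is bounded and of class $C^1$ on $[t_\la,\beta)$. For $u\in C_0^2((t_\la,\beta))$ we thus have
\begin{equation}\label{lift}
E_\mu u:=\binom{u}{-R_\mu(bu'+cu)}\in\cD(\cA_0),
\qquad
(\cA_0-\mu)E_\mu u=\binom{S(\mu)u}{0},
\end{equation}
where $S(\mu)u=-(\pi u')'+\ii\bigl(ru'+(ru)'\bigr)+\varkappa u$ has the real coefficients
\begin{gather*}
\pi(\cdot,\mu):=p-b^*R_\mu b,\qquad
r(\cdot,\mu):=\operatorname{Im}(b^*R_\mu c),\\
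\varkappa(\cdot,\mu):=q-\mu-c^*R_\mu c+\bigl(\operatorname{Re}(b^*R_\mu c)\bigr)'.
\end{gather*}
The corresponding quadratic form is real:
\begin{equation}\label{form}
Q_\mu[u]:=(S(\mu)u,u)
=\int\Bigl(\pi|u'|^2-2r\operatorname{Im}(u'\overline u)+\varkappa|u|^2\Bigr)\dd t.
\end{equation}

We have $(\Delta-\mu)R_\mu b=(\pi/p)\,b$, and $\Delta-\mu$ is invertible. At a zero of $\pi$ this would give $R_\mu b=0$ and hence $\pi=p>0$, which is absurd. So $\pi$ has a constant sign $s_\pi\in\{1,-1\}$ on $[t_\la,\beta)\times[\la-\delta,\la+\delta]$. If $\omega\in C^2$ is a real primitive of $r/\pi$, then expanding $-(\dt-\ii\frac r\pi)\pi(\dt-\ii\frac r\pi)$ gives
\begin{equation}\label{gauge}
\e^{-\ii\omega}S(\mu)\,\e^{\ii\omega}=-\dt\pi\dt+\varkappa-\frac{r^2}{\pi}.
\end{equation}

\section{Essential spectrum and Schur forms}\label{sec:ess}

Both results of this section require only Assumption (A).

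\subsection{The regular part}

\begin{proposition}\label{prop:reg}
$\sreg(\cA)\subset\sess(\cA)$.
\end{proposition}

\begin{proof}
As $\sess(\cA)$ is closed, it suffices to consider $\la$ with $\Delta(t_0)v_0=\la v_0$ for some $t_0\in[\alpha,\beta)$ and some unit vector $v_0\in\CC^n$. For large $k$ put
\[
v_k:=\sqrt k\,\mathbf 1_{[t_0,t_0+1/k]}\,v_0,\qquad
z_k(t):=-\int_t^\beta c^*v_k,\qquad
u_k(t):=-\int_t^\beta\frac{z_k-b^*v_k}{p}.
\]
Then $\|v_k\|=1$, $v_k\rightharpoonup0$ and, by continuity of $\Delta$, $\|(\Delta-\la)v_k\|\to0$. The functions $z_k$ and $u_k$ vanish for $t>t_0+1/k$, and they tend to $0$ uniformly because $\|v_k\|_{L^1}=k^{-1/2}$. By Proposition~\ref{prop:system}, $y_k:=\binom{u_k}{v_k}\in\cD(\cA_0^*)$ and
\[
(\cA_0^*-\la)y_k=\binom{(q-\la)u_k}{(\Delta-\la)v_k+cu_k+bz_k/p}\to0.
\]
Thus \eqref{weyl} holds.
\end{proof}

\subsection{A comparison principle for the singular part}

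\begin{lemma}\label{lem:key}
Let $\la\in\Omega$, and let $\mu\in\RR$ satisfy $0<|\mu-\la|\le\delta_\la$. Then
\begin{equation}\label{quot}
\frac{Q_\la[u]-Q_\mu[u]}{\mu-\la}\ \ge\ \frac23\,\|E_\la u\|^2,
\qquad u\in C_0^2((t_\la,\beta)).
\end{equation}
If there is $T\in[t_\la,\beta)$ such that
\begin{equation}\label{comp}
|Q_\mu[u]|\lesssim|Q_\la[u]|,\qquad u\in C_0^2((T,\beta)),
\end{equation}
then $\la\notin\sess(\cA)$.
\end{lemma}

\begin{proof}
By \eqref{lift} and the symmetry of $\cA_0$,
\begin{align*}
Q_\la[u]-Q_\mu[u]
&=\bigl((\cA_0-\la)E_\la u,E_\mu u\bigr)-\bigl(E_\la u,(\cA_0-\mu)E_\mu u\bigr)\\
&=(\mu-\la)\,(E_\la u,E_\mu u).
\end{align*}
By \eqref{gap}, every eigenvalue $\nu$ of $D(t)$, $t\ge t_\la$, satisfies $\frac12\le\frac{\nu-\mu}{\nu-\la}\le\frac32$. Hence $R_\mu R_\la\ge\frac23R_\la^2$, and \eqref{quot} follows.

Now assume \eqref{comp}. Let $y=\binom uv\in\cD_{(T,\beta)}$ and $F=\binom fg:=(\cA_0-\la)y$. Again by \eqref{lift} and symmetry, $Q_\la[u]=((\cA_0-\la)E_\la u,y)=(E_\la u,F)$. So \eqref{quot} and \eqref{comp} give
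\[
\|E_\la u\|^2\lesssim|Q_\la[u]|\le\|E_\la u\|\,\|F\|.
\]
Since $y=E_\la u+\binom0{R_\la g}$ and $R_\la$ is bounded, we obtain
\begin{equation}\label{below}
\|y\|\lesssim\|(\cA_0-\la)y\|.
\end{equation}
For $y\in\cD_{(\alpha,T)}$, the same estimate follows from \eqref{ode} by variation of constants on the compact interval $[\alpha,T]$, because $Y(\alpha)=0$. As the supports are disjoint, \eqref{below} holds on $\cD':=\cD_{(\alpha,T)}+\cD_{(T,\beta)}$.

Since $\cA$ is closed, \eqref{below} shows that $\ran(\cA-\la)$ contains the closure $X$ of $(\cA_0-\la)\cD'$. The elements of $X^\perp$ solve \eqref{weak} with $F=0$ on both $(\alpha,T)$ and $(T,\beta)$, so $\dim X^\perp\le4$. Hence $\ran(\cA-\la)$ is closed and has finite codimension. Finally, $\dim\ker(\cA-\la)\le\dim\ker(\cA_0^*-\la)\le2$. Thus $\cA-\la$ is Fredholm.
\end{proof}

\section{The singular part of the essential spectrum}\label{sec:sing}

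The two subsections are independent of each other. The main theorem is in the second. Unless indicated otherwise, $\pi$, $r$, $\varkappa$, $\omega$ are taken at the parameter $\la$.

\subsection{Criteria for absence}

For $\la\in\Omega$ and a positive $C^2$-function $\eta$ put
\[
V_\eta:=s_\pi\Bigl(\varkappa-\frac{r^2}{\pi}-\frac{\bigl(\pi(\sqrt\eta)'\bigr)'}{\sqrt\eta}\Bigr).
\]

\begin{assC}
For each $\la\in\Omega$, one of the following holds on some interval $[\tau,\beta)\subset[t_\la,\beta)$.
\begin{enumerate}
\item[(i)] There is a positive $\eta\in C^2$ such that $V_\eta$ is bounded below and $\eta h^2$ is integrable. Here $h(t)^2:=\int_t^\beta(\eta|\pi|)^{-1}$ if this is finite, and $h(t)^2:=\int_\tau^t(\eta|\pi|)^{-1}$ otherwise.
\item[(ii)] $1/\pi$ is bounded and $V_1$ is bounded below. If $\beta=\infty$, then also $\int_t^{t+\ell}V_1\to\infty$ as $t\to\infty$, for every $\ell>0$.
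\end{enumerate}
\end{assC}

This follows from Assumptions (B) and (C) of \cite{IST}; of (B) we have kept only the lower bound for $V_\eta$ that it implies. So the next theorem contains \cite[Theorem~4.1]{IST}.

\begin{theorem}\label{thm:abs}
Under Assumptions {\rm(A)} and {\rm(C$'$)}, every closed symmetric extension $\cA$ of $\cA_0$ satisfies
$\sess(\cA)\setminus\Lambda_\beta(D)=\sreg(\cA)\setminus\Lambda_\beta(D)$.
\end{theorem}

\begin{proof}
We claim that, for each $\la\in\Omega$, we have $s_\pi Q_\la\ge0$ on $C_0^2((T,\beta))$ if $T\ge\tau$ is close enough to $\beta$. Write $u=\e^{\ii\omega}\sqrt\eta\,w$. Then \eqref{gauge}, the identity $|(\sqrt\eta\,w)'|^2=\eta|w'|^2+(\sqrt\eta)'(\sqrt\eta\,|w|^2)'$ and integration by parts give
\[
s_\pi Q_\la[u]=\int\eta|\pi||w'|^2+\int V_\eta\,\eta|w|^2.
\]
In case (ii) we take $\eta=1$. Choose $K>0$ with $V_\eta\ge-K$.

In case (i), the Cauchy--Schwarz inequality gives $|w(t)|^2\le h(t)^2\int\eta|\pi||w'|^2$. So the claim holds as soon as $K\int_T^\beta\eta h^2\le1$. Case (ii) with $\beta<\infty$ is contained in case (i).

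In case (ii) with $\beta=\infty$, choose $\ell>0$ with $2K\ell^2\le\inf|\pi|$. Then choose $T$ such that $\int_I(V_1+K)\ge2K\ell$ for all closed intervals $I\subset[T,\infty)$ of length $\ell$. On such an interval $|w|^2\le2\min_I|w|^2+2\ell\int_I|w'|^2$, whence
\[
K\int_I|w|^2\le\int_I(V_1+K)|w|^2+\int_I|\pi||w'|^2.
\]
Summing over adjacent intervals proves the claim.

Given $\la\in\Omega$, apply the claim at $\mu:=\la+s_\pi\delta_\la\in\Omega$, where $\pi$ has the same sign. Together with \eqref{quot} it gives $0\le s_\pi Q_\mu[u]\le s_\pi Q_\la[u]$ for $u$ supported near $\beta$. So $\la\notin\sess(\cA)$ by Lemma~\ref{lem:key}. Proposition~\ref{prop:reg} gives the reverse inclusion.
\end{proof}

\subsection{Explicit description}

Recall $\rho$ and $\theta=-\rho'$ from \eqref{rho}.

\begin{assD}
For each $\la\in\Omega$, the functions $\wt\pi:=\pi/\rho^2$ and $1/\wt\pi$ are bounded near $\beta$, and the three functions
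\[
\wt r:=\frac{\rho\,r}{\pi},\qquad
\wt\varkappa:=\frac{\rho^2\varkappa}{\pi},\qquad
\frac{\rho\,\pi'}{\pi}
\]
have finite limits as $t\nearrow\beta$. The first two limits are denoted by $\wt r_\beta(\la)$ and $\wt\varkappa_\beta(\la)$.
\end{assD}

This is Assumption (D) of \cite{IST} without the requirements that $p$, $b$, $D$ be of class $C^2$ and that $\rho^2r'/\pi$ have a limit. So the next theorem contains \cite[Theorem~4.4]{IST}, which assumes (A), (B) and (D).

\begin{theorem}\label{thm:main}
Under Assumptions {\rm(A)} and {\rm(D$'$)}, every closed symmetric extension $\cA$ of $\cA_0$ satisfies $\sess(\cA)=\sreg(\cA)\cup\ssing(\cA)$ and
\[
\ssing(\cA)\setminus\Lambda_\beta(D)=\bigl\{\la\in\Omega:\ \Dis_\beta(\la)\ge0\bigr\},
\]
where
\[
\Dis_\beta(\la):=
\begin{cases}
\wt r_\beta(\la)^2-\wt\varkappa_\beta(\la)-\frac14&\text{if }\beta<\infty,\\[1mm]
\wt r_\beta(\la)^2-\wt\varkappa_\beta(\la)&\text{if }\beta=\infty.
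\end{cases}
\]
\end{theorem}

\begin{proof}
The first identity is Proposition~\ref{prop:reg}. For the second, fix $\la\in\Omega$. The variable $x:=\int_{t_\la}^t\rho^{-1}$ runs through $(0,\infty)$ as $t$ runs through $(t_\la,\beta)$. We regard coefficients as functions of either variable and write a dot for $\dx=\rho\dt$. The map
\[
(U\phi)(t):=\e^{\ii\omega(t)}\rho(t)^{-1/2}\phi(x(t))
\]
is unitary from $L^2((0,\infty))$ onto $L^2((t_\la,\beta))$ and maps $C_0^2$ onto $C_0^2$. For $u=U\phi$, the chain rule and \eqref{gauge} give
\begin{align}
\rho u'&=U\bigl(\dot\phi+(\tfrac\theta2+\ii\wt r\,)\phi\bigr),\label{deriv}\\
U^{-1}S(\la)U
&=-\Bigl(\dx-\frac\theta2\Bigr)\wt\pi\Bigl(\dx+\frac\theta2\Bigr)+\wt\pi\,(\wt\varkappa-\wt r^{\,2})
=-\dx\wt\pi\dx-\wt\pi W,\label{normal}
\end{align}
where
\[
W:=\wt r^{\,2}-\wt\varkappa-\frac{\theta^2}4+\frac\theta2\,\gamma,
\qquad
\gamma:=\dx\log|\wt\pi|=\frac{\rho\,\pi'}{\pi}+2\theta.
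\]
By (D$'$), $\gamma$ has a limit as $x\to\infty$. This limit is $0$, since $\log|\wt\pi|$ is bounded. Therefore $W\to\Dis_\beta(\la)$.

\smallskip
\emph{Case $\Dis_\beta(\la)\ge0$.} Let $\xi:=\sqrt{\Dis_\beta(\la)}$, take $\chi\in C_0^\infty((1,2))$ with $\|\chi\|=1$, and put $\phi_k(x):=k^{-1/2}\chi(x/k)\,\e^{\ii\xi x}$. Then $\phi_k$ is supported in $(k,2k)$, and $\|\phi_k\|=1$, $\|\dot\phi_k\|={\rm O}(1)$, $\|\ddot\phi_k+\xi^2\phi_k\|={\rm O}(1/k)$. By \eqref{normal},
\[
U^{-1}S(\la)U\phi_k
=-\wt\pi\,\bigl(\ddot\phi_k+\xi^2\phi_k+\gamma\dot\phi_k+(W-\xi^2)\phi_k\bigr)\to0
\quad\text{in }L^2.
\]
By \eqref{lift}, the vectors $y_k:=E_\la U\phi_k$ satisfy $\|y_k\|\ge1$ and $(\cA_0-\la)y_k\to0$. Their supports move to $\beta$, so $y_k/\|y_k\|\rightharpoonup0$. Thus \eqref{weyl} holds and $\la\in\sess(\cA)$.

\smallskip
\emph{Case $\Dis_\beta(\la)<0$.} Near $\beta$, both $|\wt\pi|$ and $-W$ are bounded below by positive constants, $\wt\pi$ has constant sign, and $\wt r$ is bounded. For $u=U\phi\in C_0^2((T,\beta))$ with $T$ close to $\beta$, \eqref{normal} and \eqref{deriv} therefore give
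\[
|Q_\la[u]|=\int|\wt\pi|\,\bigl(|\dot\phi|^2-W|\phi|^2\bigr)\,\dd x
\ \gtrsim\ \|\dot\phi\|^2+\|\phi\|^2
\ \gtrsim\ \|\rho u'\|^2+\|u\|^2.
\]
At $\mu:=\la+\delta_\la\in\Omega$, Assumption (D$'$) implies $\pi(\cdot,\mu)={\rm O}(\rho^2)$, $r(\cdot,\mu)={\rm O}(\rho)$ and $\varkappa(\cdot,\mu)={\rm O}(1)$ near $\beta$. Hence, by \eqref{form},
\[
|Q_\mu[u]|\lesssim\|\rho u'\|^2+\|u\|^2\lesssim|Q_\la[u]|,
\]
and Lemma~\ref{lem:key} shows that $\la\notin\sess(\cA)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMS} F.\,V. Atkinson, H. Langer, R. Mennicken and A.\,A. Shkalikov,
The essential spectrum of some matrix operators,
\emph{Math. Nachr.} 167 (1994), 5--20.

\bibitem{DES} J. Dolbeault, M.\,J. Esteban and E. S\'er\'e,
On the eigenvalues of operators with gaps. Application to Dirac operators,
\emph{J. Funct. Anal.} 174 (2000), 208--226; erratum in arXiv:2206.06327.

\bibitem{EE} D.\,E. Edmunds and W.\,D. Evans,
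\emph{Spectral Theory and Differential Operators}, Oxford University Press, 1987.

\bibitem{EL} M.\,J. Esteban and M. Loss,
Self-adjointness via partial Hardy-like inequalities,
in \emph{Mathematical Results in Quantum Mechanics}, World Scientific, 2008; arXiv:0805.4675.

\bibitem{FMM} M. Faierman, R. Mennicken and M. M\"oller,
The essential spectrum of a system of singular ordinary differential operators of mixed order. Part II: The generalization of Kako's problem,
\emph{Math. Nachr.} 209 (2000), 55--81.

\bibitem{Ger} B. Gerhat,
Schur complement dominant operator matrices,
\emph{J. Funct. Anal.} 286 (2024); arXiv:2205.11653.

\bibitem{Gla} I.\,M. Glazman,
\emph{Direct Methods of Qualitative Spectral Analysis of Singular Differential Operators},
Israel Program for Scientific Translations, Jerusalem, 1965.

\bibitem{Ibr} O.\,O. Ibrogimov,
Essential spectrum of non-self-adjoint singular matrix differential operators,
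\emph{J. Math. Anal. Appl.} 451 (2017), 473--496.

\bibitem{ILLT} O.\,O. Ibrogimov, H. Langer, M. Langer and C. Tretter,
Essential spectrum of systems of singular differential equations,
\emph{Acta Sci. Math. (Szeged)} 79 (2013), 423--465.

\bibitem{IST} O.\,O. Ibrogimov, P. Siegl and C. Tretter,
Analysis of the essential spectrum of singular matrix differential operators,
\emph{J. Differential Equations} 260 (2016), 3881--3926; arXiv:1512.00759, whose numbering is used here.

\bibitem{Kako} T. Kako,
Essential spectrum of linearized operator for MHD plasma in cylindrical region,
\emph{Z. Angew. Math. Phys.} 38 (1987), 433--449.

\bibitem{KLT} M. Kraus, M. Langer and C. Tretter,
Variational principles and eigenvalue estimates for unbounded block operator matrices and applications,
\emph{J. Comput. Appl. Math.} 171 (2004), 311--334.

\bibitem{KLN} P. Kurasov, I. Lelyavin and S. Naboko,
On the essential spectrum of a class of singular matrix differential operators. II,
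\emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 109--138.

\bibitem{QC} J. Qi and S. Chen,
Essential spectra of singular matrix differential operators of mixed order,
\emph{J. Differential Equations} 250 (2011), 4219--4235.

\bibitem{Rol} L.\,W. Rollins,
Criteria for discrete spectrum of singular selfadjoint differential operators,
\emph{Proc. Amer. Math. Soc.} 34 (1972), 195--200.

\bibitem{SST} L. Schimmer, J.\,P. Solovej and S. Tokus,
Friedrichs extension and min-max principle for operators with a gap,
\emph{Ann. Henri Poincar\'e} 21 (2020), 327--357.

\end{thebibliography}

\end{document}
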